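# Strongly anti-Urysohn spaces of cardinality greater than $2^{\mathfrak c}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Hausdorff space with at least two non-isolated points is *strongly anti-Urysohn* (SAU) if any two of its infinite closed sets intersect. Juhász, Shelah, Soukup and Szentmiklóssy, and then Dow and Juhász, asked whether ZFC proves that every SAU space has cardinality at most $2^{\mathfrak c}$. We show that it does not: under $V=L$ there is a SAU space of cardinality $2^{2^{\mathfrak c}}$, the largest possible value. Relative to large cardinals, we also show that the bound $2^{\mathfrak c}$ is consistent, so it is independent of ZFC. The example also settles a question on free sequences in $G_\delta$-modifications.

## 1. Introduction

The best previous results are the following.

- Juhász, Soukup and Szentmiklóssy [5] introduced SAU spaces. They proved that each has cardinality at most $2^{2^{\mathfrak c}}$ and gave consistent examples of size at most $\mathfrak c$.
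- Juhász, Shelah, Soukup and Szentmiklóssy [4] constructed in ZFC a locally countable SAU space of cardinality $2^{\mathfrak c}$. They asked whether a larger SAU space can exist.
- Dow and Juhász [3] obtained a ZFC example of size $2^{\mathfrak c}$ without isolated points. They end with the one problem they describe as left open on these spaces: *Is it provable in ZFC that every SAU space has cardinality at most $2^{\mathfrak c}$?*

We prove three theorems.

**Theorem A.** *Suppose that $\lambda=2^{\mathfrak c}$ is regular and that there is a simplified $(\lambda,1)$-morass with linear limits. Then there exist:*

1. *a SAU space of cardinality $\lambda^+$ in which every point is a $G_\delta$;*
2. *a SAU space of weight at most $\lambda$ in which every nonempty open set has cardinality $\lambda^+$.*

*In particular, under $V=L$ there are such spaces of cardinality $\aleph_3=2^{2^{\mathfrak c}}$.*

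**Theorem B.** *If the existence of an inaccessible limit of strongly compact cardinals is consistent, then it is consistent that $\mathfrak c=\aleph_1$, $2^{\mathfrak c}=\aleph_2$, and every SAU space has cardinality at most $2^{\mathfrak c}$.*

**Theorem C.** *If ZFC is consistent, then it is consistent that $2^{\mathfrak c}=\aleph_2$, $2^{2^{\mathfrak c}}=\aleph_4$, and the largest cardinality of a SAU space is $\aleph_3$.*

Theorem A answers the question negatively, without large cardinals. We do not determine the consistency strength of the conclusion of Theorem B.

Let $\mathrm F(Z)$ be the supremum of the cardinalities of free sequences in $Z$, and let $Z_\delta$ be the $G_\delta$-modification of $Z$. By [6], a Hausdorff space with $\mathrm F(Z)=\omega$ satisfies $\mathrm F(Z_\delta)\le 2^{2^{\mathfrak c}}$. The value $2^{\mathfrak c}$ is attained in [4], where it is asked whether the bound can be lowered to $2^{\mathfrak c}$.

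**Corollary D.** *Under $V=L$ there is a Hausdorff space $Z$ with $\mathrm F(Z)=\omega$ and $\mathrm F(Z_\delta)=2^{2^{\mathfrak c}}$.*

*Proof.* Take the space of Theorem A(1). A SAU space has no free sequence of length $\omega+\omega$, and $Z_\delta$ is discrete. ∎

**Method.** We start from the gluing that Arrieta [1, Construction 4.2], following [5, Lemma 2.1], uses to produce strongly Hausdorff anti-Urysohn locales. Pairwise disjoint compact sets are replaced by the points of a closed discrete subspace. Disjointness preserves the Hausdorff property, while the position of the compact sets forces closures to meet.

We take the compact sets in the Čech–Stone remainder of a discrete space of size $(2^{\mathfrak c})^+$, and we let the closed subspace be the SAU space of [4]. This requires simultaneous separation of any countably many of the compact sets, which we obtain from a morass. The use of weak P-points comes from [4]. Theorems B and C come from an obstruction to any separation of this kind.

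We use three known facts.

- **(K1)** There is a SAU space of cardinality $2^{\mathfrak c}$ in which every point has a countable neighbourhood [4].
- **(K2)** In a SAU space, an intersection of countably many infinite closed sets is infinite [5, Theorem 3.1(4)].
- **(K3)** There are $2^{\mathfrak c}$ weak P-points in $\omega^*$, that is, points not in the closure of any countable set of other points of $\omega^*$ ([7]; see [4, §2]).

## 2. Gluing

Let $\lambda=2^{\mathfrak c}$. We describe compact subsets of $\beta X$ by the corresponding filters on $X$.

**Lemma 1.** *Let $|X|=\lambda^+$, and let $(\varphi_p)_{p\in I}$ be proper filters on $X$, where $|I|\le\lambda$. Assume:*

- **(G1)** *for every infinite $E\subseteq X$ there are infinitely many $p$ such that $E$ meets every member of $\varphi_p$;*
- **(G2)** *for every countable $J\subseteq I$ there are pairwise disjoint sets $U_p\in\varphi_p$, $p\in J$;*
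- **(G3)** *each $\varphi_p$ has countably many members with empty intersection.*

*Then spaces as in Theorem A(1) and (2) exist.*

*Proof.* Let $Y$ be as in (K1), disjoint from $X$, and identify $I$ with a subset of $Y$. Declare a subset $G$ of $Z=X\cup Y$ open if $G\cap Y$ is open in $Y$ and $G\cap X\in\varphi_p$ for every $p\in G\cap I$. Then $X$ is open and discrete, and $Y$ is a closed subspace with its original topology.

By (G3), each singleton in $X$ is clopen. Given distinct points of $Y$, choose disjoint countable open neighbourhoods $V,W$ of them in $Y$, and apply (G2) to $(V\cup W)\cap I$. The sets
$$V\cup\bigcup_{p\in V\cap I}U_p,\qquad W\cup\bigcup_{p\in W\cap I}U_p$$
are disjoint and open. So $Z$ is Hausdorff.

By (G1), every infinite closed subset of $Z$ meets $Y$ in an infinite set. Since $Y$ is SAU, so is $Z$.

Let $y\in Y$, with countable open neighbourhood $V$ in $Y$. Choose open sets $V_n\subseteq V$ of $Y$ with intersection $\{y\}$, and pairwise disjoint $U_p\in\varphi_p$ for $p\in V\cap I$. By (G3) there are $U_{p,n}\in\varphi_p$ with $U_{p,n}\subseteq U_p$ and $\bigcap_nU_{p,n}=\emptyset$. The open sets
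$$G_n(y)=V_n\cup\bigcup_{p\in V\cap I}U_{p,n}$$
have intersection $\{y\}$. This proves (1).

For (2) we follow an idea of [3]. Choose a family of at most $\lambda$ open sets containing:

- disjoint neighbourhoods for each pair of distinct points of $Y$;
- all sets $G_n(y)$ and $X\setminus G_n(y)$;
- a point-separating family of subsets of $X$ and their complements in $X$, which is possible since $|X|\le2^\lambda$.

This family generates a coarser Hausdorff topology of weight at most $\lambda$, in which infinite closed sets still intersect. In this topology, the union of all open sets of size at most $\lambda$ has size at most $\lambda$. Its complement is a closed subspace as required in (2). ∎

## 3. Proof of Theorem A

### 3.1. The morass

A simplified $(\lambda,1)$-morass [10] consists of ordinals $\theta_\alpha<\lambda$ for $\alpha<\lambda$, the ordinal $\theta_\lambda=\lambda^+$, and nonempty sets $\mathcal F_{\alpha\beta}$ of strictly increasing maps $\theta_\alpha\to\theta_\beta$ for $\alpha<\beta\le\lambda$. Put $\mathcal F_{\alpha\alpha}=\{\mathrm{id}\}$. We use only the following properties of a morass with linear limits.

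- **(M1)** $\mathcal F_{\alpha\beta}=\{g\circ h:h\in\mathcal F_{\alpha\gamma},\ g\in\mathcal F_{\gamma\beta}\}$ whenever $\alpha\le\gamma\le\beta$.
- **(M2)** If $f,g\in\mathcal F_{\alpha\beta}$ and $f(\xi)=g(\eta)$, then $\xi=\eta$ and $f{\restriction}\xi=g{\restriction}\xi$.
- **(M3)** Every countable subset of $\lambda^+$ lies in the range of some $f\in\mathcal F_{\alpha\lambda}$ with $\alpha<\lambda$.
- **(M4)** If $\beta<\lambda$ has cofinality $\omega$, there are $\delta_i<\beta$ and $k_i\in\mathcal F_{\delta_i\beta}$, for $i<\omega$, such that every $f\in\mathcal F_{\alpha\beta}$ with $\alpha<\beta$ has the form $k_i\circ f'$, where $\delta_i\ge\alpha$ and $f'\in\mathcal F_{\alpha\delta_i}$.

Property (M1) is a morass axiom, and (M2) is [10, Lemma 3.2].

For (M3), let $x$ lie above the given countable set. By the covering and directedness axioms, each point of the set lies together with $x$ in the range of a morass map from a level below $\lambda$. By (M1) and regularity we may use a single level for all these maps. By (M2) their ranges then agree below $x$.

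Linear limits [11] provide, for each limit $\beta<\lambda$, a sequence of morass maps into level $\beta$ from strictly increasing lower levels. Earlier terms factor through later ones, and every morass map into level $\beta$ from a lower level factors through some term. If $\operatorname{cf}\beta=\omega$, a cofinal $\omega$-subsequence gives (M4).

Donder [2] proved that in $L$ a simplified $(\lambda,1)$-morass with linear limits exists for every regular uncountable $\lambda$ that is not weakly compact. This includes $\lambda=\omega_2=2^{\mathfrak c}$. It therefore suffices to construct the filters of Lemma 1 from (M1)–(M4).

Let $f\in\mathcal F_{\alpha\beta}$ and $\alpha\le\gamma\le\beta$. By (M2), the map $h$ in a factorization $f=g\circ h$ as in (M1) is unique. We denote it by $f^\gamma$. For $e\subseteq\theta_\gamma$ put
$$\langle e\rangle_\gamma=\bigcup\{g[e]:g\in\mathcal F_{\gamma\lambda}\}.$$
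Again by (M2),
$$f^{-1}[\langle e\rangle_\gamma]=(f^\gamma)^{-1}[e]\qquad(f\in\mathcal F_{\alpha\lambda},\ \alpha\le\gamma).\tag{1}$$

Consider a pair $p=(\alpha,A)$, where $\alpha<\lambda$, the set $A\subseteq\theta_\alpha$ has order type $\omega$, and $\sup A<\theta_\alpha$. For $\alpha\le\beta\le\lambda$ put
$$\mathcal G_p^\beta=\{f\in\mathcal F_{\alpha\beta}:f(\sup A)=\sup f[A]\}.$$
Let $I$ be the set of such pairs with $\mathcal G^\lambda_p\neq\emptyset$. Then $|I|\le\lambda^\omega=\lambda$.

If $f\in\mathcal G_p^\beta$, then $f^\gamma\in\mathcal G_p^\gamma$. Otherwise, writing $f=g\circ f^\gamma$, we would have $\sup f[A]\le g(\sup f^\gamma[A])<f(\sup A)$.

### 3.2. Counting traces

**Lemma 2.** *Let $p=(\alpha,A)\in I$, let $\alpha\le\beta\le\lambda$, and let $E\subseteq\theta_\beta$ be countable. There are only countably many maps $f{\restriction}A$ with $f\in\mathcal G_p^\beta$ and $f[A]\cap E$ infinite.*

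*Proof.* For such $f$, the ordinal $f(\sup A)=\sup f[A]$ is one of the countably many limit points of $E$. By (M2), it determines $f{\restriction}A$. ∎

**Lemma 3.** *Let $p=(\alpha,A)\in I$ and $\alpha\le\beta\le\lambda$. Let $S$ be a countable set of pairs $(\gamma,\xi)$ with $\alpha\le\gamma\le\beta$ and $\xi<\theta_\gamma$. As $f$ ranges over $\mathcal G_p^\beta$, there are only countably many sets*
$$\operatorname{tr}_S(f)=\{(a,\gamma,\xi):a\in A,\ (\gamma,\xi)\in S,\ f^\gamma(a)=\xi\}.$$

*Proof.* We use induction on $\beta$. The part of the trace with $\gamma=\beta$ is either a finite subset of a fixed countable set or is determined by one of the maps in Lemma 2. So it has countably many possible values. We may therefore assume that $S\ne\emptyset$ and that all levels occurring in $S$ are below $\beta$.

If these levels are all at most some $\delta<\beta$, then $\operatorname{tr}_S(f)=\operatorname{tr}_S(f^\delta)$, and the induction hypothesis applies.

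Otherwise $\operatorname{cf}\beta=\omega$. Take $\delta_i,k_i$ from (M4). For $\delta_i\ge\alpha$ put
$$S_i=\{(\gamma,\xi)\in S:\gamma\le\delta_i\}\cup\{(\delta_i,\zeta):(\gamma,k_i^\gamma(\zeta))\in S\text{ for some }\gamma>\delta_i\}.$$
This set is countable because each $k_i^\gamma$ is injective.

Write $f\in\mathcal G_p^\beta$ as $k_i\circ f'$, so that $f'\in\mathcal G_p^{\delta_i}$. Then $f^\gamma=(f')^\gamma$ for $\gamma\le\delta_i$, and $f^\gamma=k_i^\gamma\circ f'$ for $\gamma>\delta_i$. Hence $i$ and $\operatorname{tr}_{S_i}(f')$ determine $\operatorname{tr}_S(f)$. The induction hypothesis finishes the proof. ∎

### 3.3. The filters

Call two ultrafilters isomorphic if a bijection between a member of one and a member of the other carries one to the other. Each isomorphism class in $\omega^*$ has size at most $\mathfrak c$. By (K3) we can choose, for each $p=(\alpha,A)\in I$, a weak P-point $u_p$ on $A$, so that these ultrafilters are pairwise non-isomorphic. They have the following property.

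> **(W)** Let $p=(\alpha,A)\in I$. For $j$ in a countable set, let $q_j=(\beta_j,B_j)\in I\setminus\{p\}$, with repetitions allowed, and let $t_j$ be a partial injection from $B_j$ to $A$. Then some $e\in u_p$ satisfies $t_j^{-1}[e]\notin u_{q_j}$ for all $j$.

Indeed, indices with $\operatorname{dom}t_j\notin u_{q_j}$ impose no condition. For the others, $t_j$ carries $u_{q_j}$ to a free ultrafilter on $A$ different from $u_p$. The weak P-point $u_p$ is not in the closure of these countably many ultrafilters.

Let $X=\lambda^+$. For $p=(\alpha,A)\in I$ define the proper filter
$$\varphi_p=\{U\subseteq X:A\cap f^{-1}[U]\in u_p\text{ for all }f\in\mathcal G_p^\lambda\}.$$

**Verification of (G3).** By (1), $\langle e\rangle_\alpha\in\varphi_p$ for every $e\in u_p$. As $e$ ranges over the cofinite subsets of $A$, these sets have empty intersection by (M2).

**Verification of (G1).** We may assume that $E\subseteq X$ has order type $\omega$. By (M3), choose $f\in\mathcal F_{\alpha\lambda}$, with $\alpha<\lambda$, whose range contains $E\cup\{\sup E\}$. Every infinite $A\subseteq f^{-1}[E]$ satisfies $\sup A\le f^{-1}(\sup E)$, and therefore
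$$f(\sup A)=\sup E=\sup f[A].$$
Thus $p=(\alpha,A)\in I$ and $f\in\mathcal G_p^\lambda$. Every member of $\varphi_p$ meets $f[A]\subseteq E$, and there are infinitely many choices of $A$.

**Lemma 4.** *If $p\in I$ and $J\subseteq I\setminus\{p\}$ is countable, there is $U\in\varphi_p$ with $X\setminus U\in\varphi_q$ for all $q\in J$.*

*Proof.* Write $p=(\alpha,A)$. We treat separately the members of $J$ of level at most $\alpha$ and those of level above $\alpha$, and then intersect the two resulting sets.

*Levels at most $\alpha$.* By Lemma 2, for each $q=(\beta,B)\in J$ there are only countably many maps $h{\restriction}B$ with $h\in\mathcal G_q^\alpha$ and $h[B]\cap A$ infinite. So (W) gives $e\in u_p$ such that
$$B\cap h^{-1}[e]\notin u_q\qquad\text{for all }q=(\beta,B)\in J\text{ and }h\in\mathcal G_q^\alpha.$$
By (1), $U=\langle e\rangle_\alpha$ works.

*Levels above $\alpha$.* Assume that $J\neq\emptyset$ and list it, possibly with repetitions, as $q_j=(\beta_j,B_j)$, $j<\omega$. Let $S=\bigcup_j\{\beta_j\}\times B_j$. By Lemma 3, choose maps $f_i\in\mathcal G_p^\lambda$, $i<\omega$, representing all traces on $S$. Let
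$$t_{ij}=f_i^{\beta_j}\cap(A\times B_j),$$
a partial injection from $A$ to $B_j$.

Apply (W) at $p$ and at each $q_j$. We obtain $e\in u_p$ and $d_j\in u_{q_j}$ such that, for all $i$ and $j$,
$$t_{ij}[e]\notin u_{q_j},\qquad t_{ij}^{-1}[d_j]\notin u_p.$$
Put
$$b_j=d_j\setminus\bigcup_{i\le j}t_{ij}[e],\qquad W=\bigcup_j\langle b_j\rangle_{\beta_j}.$$
Then $b_j\in u_{q_j}$, so $W\in\varphi_{q_j}$ for every $j$.

If $f\in\mathcal G_p^\lambda$ has the same trace as $f_i$, then (1) gives
$$A\cap f^{-1}[W]=\bigcup_jt_{ij}^{-1}[b_j]\subseteq(A\setminus e)\cup\bigcup_{j<i}t_{ij}^{-1}[d_j].$$
The right side is a finite union of sets outside $u_p$. Hence $U=X\setminus W\in\varphi_p$. ∎

**Verification of (G2).** Enumerate $J$ without repetitions as $p_0,p_1,\dots$. By Lemma 4, choose $V_n\in\varphi_{p_n}$ whose complement belongs to $\varphi_{p_m}$ for all $m\ne n$. The sets $V_n\setminus\bigcup_{m<n}V_m$ are as required.

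Lemma 1 now proves Theorem A. ∎

## 4. An obstruction, and the proof of Theorem C

A *scheme* consists of a set $Y\subseteq\omega_2$, sets $O_\xi\subseteq Y$ for $\xi<\omega_2$, and a relation $\perp$ on $\omega_2$, satisfying:

> **(S)** For every $p\in Y$ and every countable family $\mathcal B$ of countably infinite subsets of $Y$, there are $\xi\perp\eta$ such that $p\in O_\eta$ and $O_\xi$ meets every member of $\mathcal B$.

Given a scheme and sets $T_k\subseteq\omega_2$, $k<\omega$, define
$$\operatorname{Lim}_kT_k=\Big\{q\in Y:\text{every }\xi\text{ with }q\in O_\xi\text{ belongs to }\bigcup_kT_k\Big\}.$$
A family $(T_\alpha)_{\alpha<\kappa}$ of subsets of $\omega_2$ is *admissible* if:

- no $T_\alpha$ contains both members of a pair $\xi\perp\eta$;
- $\operatorname{Lim}_kT_{\alpha_k}$ is infinite for every injective sequence $(\alpha_k)_{k<\omega}$.

**Lemma 5.** *If $2^{\mathfrak c}=\omega_2$ and there is a SAU space $Z$ with $|Z|\ge\kappa$, then some scheme has an admissible family of length $\kappa$.*

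*Proof.* Let $Y$ be the closure of a countably infinite subset of $Z$. Since $Z$ is Hausdorff, $|Y|\le2^{\mathfrak c}$, so we may identify $Y$ with a subset of $\omega_2$. Choose open sets $U_\xi\subseteq Z$, $\xi<\omega_2$, which include disjoint neighbourhoods for any two distinct points of $Y$. Put $O_\xi=U_\xi\cap Y$, and let $\xi\perp\eta$ mean $U_\xi\cap U_\eta=\emptyset$.

Given $p$ and $\mathcal B$, (K2) gives $q\in Y\setminus\{p\}$ lying in the closure of every member of $\mathcal B$. Separating $q$ from $p$ proves (S).

Take distinct points $z_\alpha\in Z$, $\alpha<\kappa$, and put $T_\alpha=\{\xi:z_\alpha\in U_\xi\}$. The first admissibility condition is clear. For the second, $\operatorname{Lim}_kT_{\alpha_k}$ contains $Y\cap\overline{\{z_{\alpha_k}:k<\omega\}}$, which is infinite by (K2). ∎

The forcings to which we apply this lemma add no countable sequences. Thus (S) is absolute to any intermediate model containing the scheme. Stronger conditions are smaller.

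**Proof of Theorem C.** Let $\mathbb C(E)$ be the poset of partial functions $E\to2$ of size at most $\omega_1$. Force over $L$ with $\mathbb C(\omega_4)$, and let $G$ be generic. The forcing is ${<}\omega_2$-closed and $\omega_3$-cc. In the extension,
$$\mathfrak c=\omega_1,\qquad 2^{\mathfrak c}=\omega_2,\qquad 2^{2^{\mathfrak c}}=\omega_4.$$
Properties (M1)–(M4) of the constructible morass persist. So Section 3 gives a SAU space of size $\omega_3$.

Suppose there is one of size at least $\omega_4$. Take nice names for a scheme and for an admissible family $(\tau_\alpha)_{\alpha<\omega_4}$, and a condition in $G$ forcing these properties. Each $\tau_\alpha$ has a support of size at most $\omega_2$. Enlarge the supports to contain those of the scheme and of the condition. By GCH, we may thin out so that they form a $\Delta$-system.

Pass to the extension by the part of $G$ on the root. The scheme is now in the ground model, which satisfies $2^{\omega_2}=\omega_3$. The names have pairwise disjoint supports and are forced to form an admissible family. They have at most $\omega_3$ isomorphism types. Hence infinitely many of them, renumbered as $\tau_k$ for $k<\omega$, are copies of one $\mathbb C(E)$-name $\tau$. The forcing on the union of their supports is the full product $\mathbb C(E)^\omega$.

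Choose $p\in Y$ and a condition $(r_0,r_1,\dots)$ forcing $p\in\operatorname{Lim}_k\tau_k$. For each $n$, some extension of the constant sequence $(r_n,r_n,\dots)$ forces $B_n\subseteq\operatorname{Lim}_k\tau_k$, where $B_n$ is a countably infinite ground model set. Consequently, whenever $O_\xi$ meets $B_n$, some extension of $r_n$ forces $\xi\in\tau$.

Apply (S) to $p$ and the sets $B_n$, obtaining $\xi\perp\eta$. Choose $r'_n\le r_n$ forcing $\xi\in\tau$. Then $(r'_0,r'_1,\dots)$ forces $\eta\notin\bigcup_k\tau_k$. Since $p\in O_\eta$, this contradicts $p\in\operatorname{Lim}_k\tau_k$. ∎

## 5. Proof of Theorem B

We use a Lévy collapse, as in Silver's model without Kurepa trees [9]. The names can no longer be assumed isomorphic. We instead match their small substructures, using the standard technique of enlarging an elementary submodel by a point lying in all its measure-one sets.

Let $\kappa$ be an inaccessible limit of strongly compact cardinals. Forcing of size less than $\kappa$ preserves this property, by the Lévy–Solovay theorem [8]. So we may assume that $\mathfrak c=\omega_1$ and $2^{\omega_1}=\omega_2$.

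For $E\subseteq\kappa$, let $\operatorname{Col}(E)$ consist of the partial functions $s$ on $E\times\omega_2$, of size at most $\omega_1$, with ordinal values $s(\alpha,i)\le\alpha$. Restrictions of conditions refer to the first coordinate. These posets are ${<}\omega_2$-closed and weakly homogeneous. They are also $\kappa$-Knaster: every $\kappa$-sequence of conditions has $\kappa$ pairwise compatible terms. After forcing with $\operatorname{Col}(\kappa)$ we have $\mathfrak c=\omega_1$, $2^{\mathfrak c}=\omega_2$ and $\kappa=\omega_3$.

Suppose that the extension contains a SAU space of size at least $\kappa$. The scheme given by Lemma 5 belongs to the extension by $\operatorname{Col}(\gamma_0)$ for some $\gamma_0<\kappa$. Take this as the new ground model, and put
$$P=\operatorname{Col}([\gamma_0,\kappa)),\qquad P_\gamma=\operatorname{Col}([\gamma_0,\gamma)).$$
By homogeneity, there are nice names $(\tau_\alpha)_{\alpha<\kappa}$ that the empty condition forces to form an admissible family. Choose $h(\alpha)<\kappa$ above $\alpha$ and $\gamma_0$ so that $\tau_\alpha$ is a $P_{h(\alpha)}$-name. We derive a contradiction.

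### 5.1. Choosing the names

Fix $\gamma\in[\gamma_0,\kappa)$ and a strongly compact $\mu\in(\gamma,\kappa)$. For $\alpha\in[\gamma,\kappa)$ and $w\in\operatorname{Col}([\gamma,h(\alpha)))$, let $Q(\alpha,w)$ be the set of extensions of $w$ in that poset. Give each $t\in Q(\alpha,w)$ the *label*
$$\{(s,\xi)\in P_\gamma\times\omega_2:s\cup t\Vdash\xi\in\tau_\alpha\}.$$
Isomorphisms of labelled posets must preserve both order and labels. There are fewer than $\mu$ possible labels. Hence there are at most $\mu$ isomorphism types of labelled posets of size less than $\mu$.

For $Q=Q(\alpha,w)$, let $\operatorname{Op}(Q)$ be the set of functions $Q^{\omega_1}\to Q$. For $y\in[\operatorname{Op}(Q)]^{<\mu}$, let $\Sigma(Q,y)$ be the set of isomorphism types of those $a\in[Q]^{<\mu}$ that are closed under every member of $y$. The *profile* of $Q$ is
$$\{\Sigma(Q,y):y\in[\operatorname{Op}(Q)]^{<\mu}\}.$$

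Call $\alpha$ *$(\gamma,\mu)$-typical* if, for every $w$, there are $\kappa$ many $\alpha'$ for which some $Q(\alpha',w')$ has the same profile as $Q(\alpha,w)$. There are at most $2^{2^\mu}<\kappa$ profiles, and $\kappa$ is regular. So all but fewer than $\kappa$ ordinals $\alpha$ are typical.

Recursively choose a strongly compact $\mu_n\in(\gamma_n,\kappa)$ and a $(\gamma_n,\mu_n)$-typical $\alpha_n>\mu_n$, and put $\gamma_{n+1}=h(\alpha_n)$. Then choose $r\in P$ and $p\in Y$ with
$$r\Vdash p\in\operatorname{Lim}_n\tau_{\alpha_n}.\tag{2}$$

For each $n$, fix the following objects. Labels and profiles are computed from $\gamma_n$ and $\mu_n$.

- Put $S_n=\{s\in P_{\gamma_n}:s\le r{\restriction}\gamma_n\}$ and $Q_n=Q(\alpha_n,r{\restriction}[\gamma_n,\gamma_{n+1}))$. Identifying pairs of conditions with their unions, $S_{n+1}=S_n\times Q_n$.
- Choose distinct $\alpha_n^k$ and pairwise compatible $w_n^k$, for $k<\omega$, such that each $Q_n^k=Q(\alpha_n^k,w_n^k)$ has the same profile as $Q_n$. These exist by typicality and the Knaster property.
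- Let $R_n$ be the set of extensions of $\bigcup_kw_n^k$ in $\operatorname{Col}([\gamma_n,\kappa))$, and let $\rho_n^k:R_n\to Q_n^k$ be restriction.
- By strong compactness, choose a fine $\mu_n$-complete ultrafilter $\mathcal W_n$ on $[\operatorname{Op}(Q_n)]^{<\mu_n}$.
- Let $D_{n,*}$ consist of the conditions in $S_n\times R_n$ that force $B\subseteq\operatorname{Lim}_k\tau_{\alpha_n^k}$ for some countably infinite ground model set $B$.
- For $\xi<\omega_2$, let $D_{n,\xi}$ consist of the conditions in $S_n\times R_n$ that either force $\xi\in\tau_{\alpha_n^k}$ for some particular $k$, or force $\xi\notin\bigcup_k\tau_{\alpha_n^k}$.

The sets $D_{n,*}$ and $D_{n,\xi}$ are dense open in $S_n\times R_n$. Let $\Pi$ be a tuple coding all the objects fixed so far.

### 5.2. Models and nodes

Put $\vartheta=(2^\kappa)^+$ and $\chi=(2^\vartheta)^+$. By a *model* we mean $N\prec H(\chi)$ such that
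$$|N|=\omega_2,\qquad \omega_2\subseteq N,\qquad N^{\omega_1}\subseteq N,\qquad \Pi,H(\vartheta)\in N.$$
Models exist because $\omega_2^{\omega_1}=\omega_2$.

Let $N$ be a model, let $E\in N\cap V_\kappa$, and let $b\subseteq E$ be nonempty of size at most $\omega_2$. Then
$$N[b]=\{f(z):f\in N\text{ is a function on }E^{\omega_1},\ z\in b^{\omega_1}\}$$
is the smallest model containing $N\cup b$. Closure under $\omega_1$-sequences follows by coding $\omega_1$ many arguments $z$ as one. Elementarity follows from the Tarski–Vaught test, since functions on $E^{\omega_1}$ that choose witnesses can be taken in $N$.

A *node of level $n$* is a downward directed set $g\subseteq S_n$ for which there is a model $N$ such that $g\subseteq N$ and $g$ meets every dense open subset of $S_n$ belonging to $N$. In particular, $\{\emptyset\}$ is a node of level $0$.

**Lemma 6.** *For every node $g$ of level $n$ there are nodes $g^k$ of level $n+1$, for $k<\omega$, and a countably infinite $B\subseteq Y$, such that:*

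1. *$s{\restriction}\gamma_n\in g$ for all $k$ and all $s\in g^k$;*
2. *whenever $O_\xi\cap B\ne\emptyset$, some member of some $g^k$ forces $\xi\in\tau_{\alpha_n}$.*

*Proof.* We omit the subscript $n$, except in $\alpha_n$. Let $N$ witness that $g$ is a node.

*Step 1: enlarging $N$ without adding subsets of $S$.* Since $|N|<\mu$, we can choose $y\in\bigcap(\mathcal W\cap N)$. By fineness, $\operatorname{Op}(Q)\cap N\subseteq y$. Let $N^*=N[\{y\}]$.

If $E\in N$ and $|E|<\mu$, then $N^*\cap E=N\cap E$. Indeed, an element of $N^*\cap E$ has the form $f(y)$ for an $E$-valued function $f\in N$. This function is constant on a set in $\mathcal W\cap N$, with value in $N$. In particular,
$$N^*\cap\mathcal P(S)\subseteq N.\tag{3}$$

*Step 2: copying small parts of the $Q^k$ into $Q$.* Equality of profiles gives $y^k\in[\operatorname{Op}(Q^k)]^{<\mu}$ with $\Sigma(Q^k,y^k)=\Sigma(Q,y)$. Since $\mu$ is inaccessible, there is $M\prec H(\vartheta)$ with
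$$|M|<\mu,\qquad M^{\omega_1}\subseteq M,\qquad \{\Pi\}\cup S\cup\omega_2\cup\bigcup_ky^k\subseteq M.$$
The set $M\cap Q^k$ is closed under $y^k$. So there is a labelled isomorphism $e^k$ from $M\cap Q^k$ onto a subset of $Q$ closed under $y$. By elementarity, we choose all the $y^k$, the set $M$, and all the $e^k$ in $N^*$.

Put
$$b^k=e^k[M\cap Q^k\cap N^*]=\operatorname{ran}(e^k)\cap N^*.$$
This set contains $e^k(w^k)$. It is closed under $\operatorname{Op}(Q)\cap N$, because both $\operatorname{ran}(e^k)$ and $N^*\cap Q$ are.

Let $N^k=N[b^k]$, so $N^k\subseteq N^*$. Every element of $N^k\cap Q$ is the value of an operation in $\operatorname{Op}(Q)\cap N$ at a sequence from $b^k$. Therefore
$$N^k\cap Q=b^k.\tag{4}$$

*Step 3: a chain in $R$.* We build a decreasing sequence $(t_i)_{i<\omega_2}$ in $R\cap M\cap N^*$ satisfying these requirements:

- **(a)** for each $D\in\{D_*\}\cup\{D_\xi:\xi<\omega_2\}$, there are $s\in g$ and $i$ with $s\cup t_i\in D$;
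- **(b)** for each $k$ and each dense open $D\subseteq S\times Q$ in $N^k$, there are $s\in g$ and $i$ with $s\cup e^k(\rho^k(t_i))\in D$.

There are at most $\omega_2$ requirements, and we meet one at each stage. At stage $i$, let $t$ be the union of $\bigcup_kw^k$ and all earlier terms. It belongs to $R\cap M\cap N^*$ by closure under $\omega_1$-sequences.

For a requirement of type (a), consider
$$\{s\in S:\text{some }t'\le t\text{ in }R\cap M\text{ satisfies }s\cup t'\in D\}.$$
This set is dense open, since $S\subseteq M$ and $M$ is elementary. It belongs to $N^*$, hence to $N$ by (3). Choose $s\in g$ in this set, and let $t_i$ be a witness $t'$ in $N^*$.

For a requirement of type (b), let $v=e^k(\rho^k(t))\in b^k$ and consider
$$\{s\in S:\text{some }v'\le v\text{ in }Q\text{ satisfies }s\cup v'\in D\}.$$
This dense open set belongs to $N^k$, hence to $N$ by (3). Choose $s\in g$ in it and a witness $v'\in N^k$. By (4), $v'\in b^k$. Thus $(e^k)^{-1}(v')$ belongs to $M\cap N^*$ and extends $\rho^k(t)$. Put $t_i=t\cup(e^k)^{-1}(v')$. Then $e^k(\rho^k(t_i))=v'$, as required.

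*Step 4: the successor nodes.* Put
$$g^k=\{s\cup e^k(\rho^k(t_i)):s\in g,\ i<\omega_2\}.$$
This is a directed subset of $N^k$. By (b) it is a node of level $n+1$, and assertion 1 is clear.

By (a), some $s\cup t_i$ with $s\in g$ forces $B\subseteq\operatorname{Lim}_k\tau_{\alpha^k}$ for a countably infinite set $B$. Suppose $O_\xi\cap B\neq\emptyset$. Then $s\cup t_i$ forces $\xi\in\bigcup_k\tau_{\alpha^k}$.

Choose $s'\in g$ and $j$ with $s'\cup t_j\in D_\xi$. This condition is compatible with $s\cup t_i$, so it forces $\xi\in\tau_{\alpha^k}$ for some particular $k$. Since $\tau_{\alpha^k}$ is a $P_{h(\alpha^k)}$-name, $s'\cup\rho^k(t_j)$ forces the same statement. As $e^k$ preserves labels,
$$s'\cup e^k(\rho^k(t_j))\Vdash\xi\in\tau_{\alpha_n}.$$
This proves assertion 2. ∎

### 5.3. The contradiction

Start with $g_\emptyset=\{\emptyset\}$ and apply Lemma 6 recursively. For each $\sigma\in\omega^{<\omega}$ we obtain a node $g_\sigma$ of level $|\sigma|$, its successors $g_{\sigma^\frown k}$, and a countably infinite set $B_\sigma\subseteq Y$.

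By (S), there are $\xi\perp\eta$ such that $p\in O_\eta$ and $O_\xi$ meets every $B_\sigma$. By Lemma 6(2), we can recursively choose a branch $x\in\omega^\omega$ and conditions $s_n\in g_{x\restriction(n+1)}$ with
$$s_n\Vdash\xi\in\tau_{\alpha_n}.$$

For $m<n$, both $s_m$ and $s_n{\restriction}\gamma_{m+1}$ belong to the directed set $g_{x\restriction(m+1)}$. So the $s_n$ are pairwise compatible. Each is compatible with $r$, because $s_n\in S_{n+1}$. Hence $r'=r\cup\bigcup_ns_n$ is a condition.

The condition $r'$ forces $\xi\in\tau_{\alpha_n}$ for all $n$. By admissibility, it forces $\eta\notin\bigcup_n\tau_{\alpha_n}$. Since $p\in O_\eta$, this contradicts (2).

Thus every SAU space in the Lévy extension has cardinality at most $\omega_2=2^{\mathfrak c}$. This proves Theorem B. ∎
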